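\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\sph}{{{\mathbb S}^{d-1}}}
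\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Scattering matrix for singular potentials]{The high energy spectral density of the scattering matrix for singular magnetic and electric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high energy distribution of the eigenvalues of the scattering matrix of the magnetic Schr\"odinger operator in $\R^d$ is studied without smoothness assumptions. The formula found by Bulger and Pushnitski for smooth potentials is proved for magnetic potentials in $L^2_{\rm loc}$ and electric potentials in $L^1_{\rm loc}$ with form-small negative part. At infinity, each potential may be the sum of an $L^{(d+1)/2}$ function and a function with an integrable decreasing radial majorant. The exponents $2$, $1$ and $(d+1)/2$ are shown to be optimal.
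\end{abstract}

\maketitle

\section{Main result and discussion}
\label{sec.a}

\subsection{Main result}
Let $H_0=-\Delta$ and
$$
H=(i\nabla+A)^2+V\quad\text{in}\quad L^2(\R^d),\quad d\geq2,
$$
where $A:\R^d\to\R^d$ and $V:\R^d\to\R$ are measurable. Denote by $\calY$ the space of functions on $\R^d$ with finite norm
$$
\norm{f}_\calY=\norm{f}_{L^\infty}+\int_0^\infty\esssup_{\abs{x}\geq r}\abs{f(x)}\,\dd r,
$$
and put
$$
\calX=L^1(\R^d)+L^{(d+1)/2}(\R^d)+\calY,
$$
with the usual norm of a sum of Banach spaces. We make two assumptions. The first is
\begin{equation}
\label{a1}
\abs{A}+\abs{A}^2+\abs{V}\in\calX.
\end{equation}
The second is the standard condition for defining $H$ by a quadratic form: with $V_\pm=\max\{\pm V,0\}$, some $\gamma<1$ and some $b>0$,
\begin{equation}
\label{a2}
\int V_-\abs{u}^2\dd x\leq\gamma\int\bigl(\abs{(i\nabla+A)u}^2+V_+\abs{u}^2\bigr)\dd x+b\norm{u}^2,
\quad u\in C_0^\infty(\R^d).
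\end{equation}
The operator $H$ corresponds to the closure of its form from $C_0^\infty(\R^d)$.

If the wave operators $W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are complete, then in the Fourier representation $W_+^*W_-$ acts on the sphere of radius $k$ as a unitary operator $S(k)$ in $L^2(\sph)$, the scattering matrix. This determines $S(k)$ for almost all $k>0$. Let $\calK\subset(0,\infty)$ be the largest open set on which $S(k)$ has a norm continuous version; we always use this version.

Oriented lines in $\R^d$ are parametrised by pairs $(\omega,\xi)$, where $\omega\in\sph$ and $\xi\in\Lambda_\omega=\{x:\jap{x,\omega}=0\}$. We write $\meas$ for the measure $\dd\xi\,\dd\omega$ on the set of lines. The circulation of $A$ along a line is
\begin{equation}
\label{a3}
M(\omega,\xi)=\int_{-\infty}^\infty\jap{A(t\omega+\xi),\omega}\dd t.
\end{equation}

\begin{theorem}
\label{thm.a1}
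Assume \eqref{a1} and \eqref{a2}.
\begin{enumerate}[\rm (i)]
\item
The wave operators exist and are complete, the set $\calK$ has full measure, and $S(k)-I$ is compact for $k\in\calK$.
\item
The integral \eqref{a3} converges absolutely for almost every line. For every $\varphi\in C(\T)$ vanishing near the point $1$ of the unit circle $\T$,
\begin{equation}
\label{a4}
\lim_{\calK\ni k\to\infty}k^{1-d}\Tr\varphi(S(k))
=(2\pi)^{1-d}\int_\sph\int_{\Lambda_\omega}\varphi(e^{iM(\omega,\xi)})\,\dd\xi\,\dd\omega,
\end{equation}
where the integrand vanishes outside a set of finite measure.
\end{enumerate}
\end{theorem}

Formula \eqref{a4} is due to D.~Bulger and A.~Pushnitski \cite[Theorem~1.1]{BP2}. They proved it for infinitely differentiable potentials such that, for all multi-indices $\alpha$,
\begin{equation}
\label{a5}
\abs{\partial^\alpha A(x)}+\abs{\partial^\alpha V(x)}\leq C_\alpha\jap{x}^{-\rho-\abs{\alpha}},\qquad\rho>1,
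\end{equation}
where $\jap{x}=(1+\abs{x}^2)^{1/2}$. In that case $\calK=(0,\infty)$. We use their theorem for $A\in C_0^\infty$, $V=0$.

\subsection{Discussion}

\emph{The class of potentials:}
Theorem~\ref{thm.a1} applies if \eqref{a5} holds for $\alpha=0$ only, and $\jap{x}^{-\rho}$ can then be replaced by $\eta(\abs{x})$ with any bounded decreasing $\eta\in L^1(0,\infty)$. Pointwise decay is not needed at all: for $d\geq3$ one may take any $A\in L^2(\R^d)$ and any non-negative $V\in L^1(\R^d)$. On bounded sets, \eqref{a1} says only that $A\in L^2$ and $V\in L^1$. This is necessary for the magnetic and electric forms to be finite on $C_0^\infty$.

\emph{Sharpness:}
If $\eta$ is decreasing and not integrable, then for $A(x)=\eta(\abs{x})e_1$ the integral \eqref{a3} diverges on almost every line. The Lebesgue spaces in our hypothesis cannot be enlarged even to the corresponding weak spaces $L^{r,\infty}$.

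\begin{theorem}
\label{thm.a2}
Let $d\geq2$.
\begin{enumerate}[\rm (i)]
\item
Formula \eqref{a4} fails for $V=0$ and some compactly supported $A\in L^{2,\infty}$.
\item
It fails for some $A\in C_0^\infty$ and some compactly supported $V\in L^{1,\infty}$, $V\geq0$.
\item
There is a smooth bounded $A\in L^{(d+1)/2,\infty}$ such that $M$ is finite almost everywhere, but the r.h.s.\ of \eqref{a4} is infinite for some admissible $\varphi\geq0$.
\end{enumerate}
In {\rm(i)} and {\rm(ii)}, $H$ is defined by its form on the maximal domain, the conclusion of Theorem~\ref{thm.a1}{\rm(i)} holds, and the r.h.s.\ of \eqref{a4} is finite.
\end{theorem}

\emph{The case $A\equiv0$:}
Here the limit \eqref{a4} is zero, and the eigenvalues $e^{i\theta_j(k)}$ of $S(k)$, $\theta_j(k)\in[-\pi,\pi)$, have to be viewed on the scale $1/k$. Put
$$
X(\omega,\xi)=-\frac12\int_{-\infty}^\infty V(t\omega+\xi)\dd t.
$$

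\begin{theorem}
\label{thm.a3}
Assume \eqref{a1} and \eqref{a2} with $A\equiv0$. Then for every continuous $\varphi$ with compact support in $\R\setminus\{0\}$,
$$
\lim_{\calK\ni k\to\infty}k^{1-d}\sum_j\varphi(k\theta_j(k))
=(2\pi)^{1-d}\int_\sph\int_{\Lambda_\omega}\varphi(X(\omega,\xi))\,\dd\xi\,\dd\omega.
$$
\end{theorem}

For continuous $V=O(\jap{x}^{-\rho})$, $\rho>1$, this is \cite[Theorem~1.1]{BP1}, which we use for $V\in C_0^\infty$.

\emph{What is not covered:}
The proof gives no rate of convergence. Long-range potentials, in particular two-dimensional fields with non-zero total flux, are not considered.

\emph{Related work:}
The proof in \cite{BP2} represents $S(k)$ as a pseudodifferential operator by means of D.~Yafaev's expansion of the scattering amplitude \cite{Ya3}. At fixed energy such a representation was obtained for a wide class of operators by S.~Nakamura \cite{Na}. In the semiclassical regime, where the potential is as large as the energy, the distribution of the phases was found in \cite{GHZ,GH,In}; for obstacles see \cite{GI}. All these works assume smooth data. For singular perturbations, A.~Ionescu and W.~Schlag \cite{IS} built a scattering theory which combines the estimates of Agmon--H\"ormander and Stein--Tomas; the space $\calX$ is modelled on their work. R.~Frank and J.~Sabin \cite{FS} proved Schatten norm bounds for $S(k)-I$ when $A=0$ and $V$ lies in a suitable Lebesgue space. We know of no earlier proof of \eqref{a4} for non-smooth potentials.

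\subsection{Key steps of the proof of Theorem~\ref{thm.a1}}
We approximate $A$ by $A_n\in C_0^\infty$ and compare $S(k)$ with the scattering matrix $S_n(k)$ of $(i\nabla+A_n)^2$. We show that, for large $n$ and $k\to\infty$, the difference $S(k)-S_n(k)$ is an operator of small norm plus an operator whose rank is a small multiple of $k^{d-1}$ (Lemma~\ref{lem.d3}). Extending spectral asymptotics from smooth to singular coefficients in this way is an idea of M.~Birman and M.~Solomyak \cite{BS}. In our problem it has the advantage that no norm bound for the resolvent of $H$ near the real axis is needed.

There are three ingredients. The first is a weak type estimate for the singular values of the weighted free resolvent (Lemma~\ref{lem.b4}). The second is a factorisation of the difference of the resolvents of $H_0$ and $H$ at a point near $-k^2$, whose main term is linear in $A$ and does not contain $V$ (Lemmas~\ref{lem.c1} and \ref{lem.c2}). The third is an estimate for the resolvent of $(i\nabla+A_n)^2$ which is uniform in $n$ (Lemma~\ref{lem.d2}). For this we show that at high energy a smooth magnetic potential can be removed by a gauge transformation depending on the momentum.

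\section{Preliminary estimates}
\label{sec.b}

\subsection{The space $\calX$}
The following properties are immediate from the definition. The norm of $\calX$ is monotone in $\abs{f}$, the embedding $\calX\subset L^1+L^\infty$ is continuous, and
\begin{equation}
\label{b1}
\norm{f(\cdot+y)}_\calX\leq(1+\abs{y})\norm{f}_\calX.
\end{equation}
If $f\in\calX$, then $f\mathbf 1_{\abs{x}\leq r}\in L^1$ and $\norm{f\mathbf 1_{\abs{x}>r}}_\calX\to0$ as $r\to\infty$. Hence $C_0^\infty$ is dense in $\calX$. For real $f$ we write
$$
[f]=\norm{f^2}_\calX^{1/2}.
$$
By the same argument, if $[f]<\infty$, then $[f-g]$ can be made arbitrarily small with real $g\in C_0^\infty$.

The X-ray transform $(\mathcal Rf)(\omega,\xi)=\int f(t\omega+\xi)\dd t$ maps $L^1$ to $L^1$ by Fubini's theorem, and it clearly maps $\calY$ to $L^\infty$. By a theorem of M.~Christ \cite{Ch}, the endpoint case of a result of S.~Drury \cite{Dr}, it maps $L^{(d+1)/2}$ to $L^{d+1}$. Therefore
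\begin{equation}
\label{b2}
\lim_{s\to\infty}\meas\{\mathcal R\abs{f}>s\}=0,\qquad f\in\calX.
\end{equation}
In particular, $M$ and $X$ are defined almost everywhere.

\subsection{Counting singular values}
For a bounded operator $G$ and $s>0$, let
$$
N(s,G)=\inf\{\rank F:\norm{G-F}\leq s\}.
$$
For compact $G$ this is the number of singular values greater than $s$. For a family $G=G(k)$ we put
$$
\nu(s,G)=\limsup_{k\to\infty}k^{1-d}N(s,G(k)).
$$
Families need only be defined for almost all $k$, and null sets of $k$ are disregarded in all upper and lower limits. Clearly, $\nu(s,G^*)=\nu(s,G)$ and
\begin{equation}
\label{b3}
\nu(s+t,G+G')\leq\nu(s,G)+\nu(t,G'),\qquad
\nu(st,GG')\leq\nu(s,G)+\nu(t,G').
\end{equation}
If $I+G$ is invertible, then
\begin{equation}
\label{b4}
\nu(2,(I+G)^{-1})\leq\nu(1/2,G).
\end{equation}
Indeed, if $\norm{G-F}\leq1/2$, then $(I+G-F)^{-1}$ has norm at most $2$ and differs from $(I+G)^{-1}$ by an operator of rank at most $\rank F$.

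We call $G$ \emph{negligible} if $\nu(s,G)=0$ for all $s>0$, and \emph{tight} if $\nu(s,G)\to0$ as $s\to\infty$. A sequence of families $G_n$ is \emph{uniformly tight} if $\sup_n\nu(s,G_n)\to0$ as $s\to\infty$. By \eqref{b3}, sums and products preserve (uniform) tightness, and the product of a tight and a negligible family is negligible.

\subsection{The free resolvent}
Let $D=-i\nabla$ and, for $0<h\leq1$,
$$
P_0=h^2H_0,\qquad R_0(z)=(P_0-z)^{-1}.
$$
In all asymptotic statements, $h$ and $\lambda$ are the following functions of $k$:
\begin{equation}
\label{b5}
h=1/\lfloor k\rfloor,\qquad\lambda=h^2k^2.
\end{equation}
Thus $h$ is piecewise constant, $\lambda\geq1$, and $\lambda\to1$ as $k\to\infty$.

We need three known results. Let $\Sch_r$ be the Schatten class. Let $\calB$ be the Agmon--H\"ormander space with the norm $\sum_{j\geq0}2^{j/2}\norm{u}_{L^2(\Omega_j)}$, where $\Omega_0$ is the unit ball and $\Omega_j=\{2^{j-1}\leq\abs{x}<2^j\}$.

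\begin{proposition}
\label{prop.b1}
\begin{enumerate}[\rm (i)]
\item
{\rm\cite[Theorem~1.1]{IS}}
The resolvent $(H_0-z)^{-1}$ is bounded from the space $L^{(2d+2)/(d+3)}+\calB$ to its dual, uniformly for $0<\Im z\leq1$ and $\Re z$ in a compact subset of $(0,\infty)$.
\item
{\rm\cite[Theorem~2]{FS}}
Let $(\mathcal Eu)(x)=\int_\sph e^{i\jap{x,\omega}}u(\omega)\dd\omega$. Then the operator $f\mathcal E:L^2(\sph)\to L^2(\R^d)$ satisfies $\norm{f\mathcal E}_{\Sch_{2d+2}}\leq C\norm{f}_{L^{d+1}}$.
\item
{\rm(Krein, Matsaev; see \cite[Chapter~III]{GK})}
Let $G\in\Sch_r(L^2(\R^d))$, $1\leq r<\infty$, have a locally square integrable kernel, and let $G^\triangle$ have the kernel $\mathbf 1_{x_1>y_1}G(x,y)$. Then $N(s,G^\triangle)\leq C_rs^{-r}\norm{G}_{\Sch_r}^r$ for all $s>0$.
\end{enumerate}
\end{proposition}

In the next three lemmas, $m\in C_0^\infty(\R^d)$ and $f$, $f'$ are real functions with $[f]\leq1$, $[f']\leq1$.

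\begin{lemma}
\label{lem.b2}
The operator $fm(hD)$ is compact. There is $C=C(d,m)$ such that
$$
\nu(s,h^{1/2}fm(hD))\leq Cs^{-2},\qquad s\geq C.
$$
\end{lemma}

\begin{proof}
Write $f=f_1+f_2$ with $\norm{f_1}_{L^2}+\norm{f_2}_{L^\infty}\leq C[f]$. Then $\norm{h^{1/2}f_1m(hD)}_{\Sch_2}^2\leq Ch^{1-d}[f]^2$ and $\norm{f_2m(hD)}\leq C[f]$. This gives the estimate. It also gives compactness, on approximating $f$ by $C_0^\infty$ functions.
\end{proof}

\begin{lemma}
\label{lem.b3}
For fixed $h$, the compact operator $fm(hD)R_0(z)f'$ extends norm continuously from $\Im z>0$ to $(0,\infty)$. Locally in $z$, its norm is at most $C_h[f][f']$.
\end{lemma}

\begin{proof}
Write $f=f_1+f_2+f_3$, where $f_1^2\in L^1$, $f_2^2\in L^{(d+1)/2}$, $f_3^2\in\calY$, with norms at most $C[f]^2$. By H\"older's inequality, these functions multiply $L^2$ into $L^1$, $L^{(2d+2)/(d+3)}$ and $\calB$ respectively. So $m(hD)f$ maps $L^2$ to $L^{(2d+2)/(d+3)}+\calB$ with norm at most $C_h[f]$. Writing $m=m\wt m$ with $\wt m\in C_0^\infty$ and using Proposition~\ref{prop.b1}(i), we get the bound. It reduces continuity to the case $f,f'\in C_0^\infty$, which is the classical limiting absorption principle.
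\end{proof}

\begin{lemma}
\label{lem.b4}
There is $C=C(d,m)$ such that
$$
\nu\bigl(s,hfm(hD)R_0(\lambda+i0)f'\bigr)\leq C/s,\qquad s\geq C.
$$
\end{lemma}

\begin{proof}
1) If $m$ vanishes near the unit sphere, then $m(hD)R_0(\lambda+i0)$ is uniformly bounded for large $k$. Multiplying it by $\wt m(hD)$ on both sides, we get the claim from Lemma~\ref{lem.b2} and \eqref{b3}. After a partition of unity and a rotation we may therefore assume that $\supp m\subset\{\abs{p-e_1}<1/4\}$. As in \cite{AH}, write $p=(p_1,p')$, $\tau=(\lambda-\abs{p'}^2)^{1/2}$ and
\begin{equation}
\label{b6}
\frac{h\,m(p)}{\abs{p}^2-\lambda-i0}
=\frac{m(p)}{p_1+\tau}\cdot\frac{h\mathbf 1_{\abs{p'}<1/4}}{p_1-\tau-i0}\cdot\wt m(p).
\end{equation}
Let $F$ be the operator obtained by substituting $p=hD$ in the middle factor. Integration over $p_1$ shows that $F=i(EE^*)^\triangle$, where
$$
(Eu)(x)=(2\pi h)^{(1-d)/2}\int_{\abs{p'}<1/4}e^{i(x_1\tau+\jap{x',p'})/h}u(p')\dd p'.
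$$

2) Let $m'$ be one of the outer factors in \eqref{b6}. It stays in a bounded subset of $C_0^\infty$, so its Fourier transform is $O(\jap{y}^{-d-2})$ uniformly. By the Cauchy--Schwarz inequality,
$$
\norm{fm'(hD)u}^2\leq C\int v\abs{u}^2\dd x,\qquad
v(x)=\int f(x+hy)^2\jap{y}^{-d-2}\dd y.
$$
Thus $fm'(hD)=Gv^{1/2}$ with $\norm{G}\leq C$, and $\norm{v}_\calX\leq C$ by \eqref{b1}. We have $v^{1/2}\leq v_1^{1/2}+v_2^{1/2}+v_3^{1/2}$, where $v_1,v_2,v_3\geq0$ have norms at most $C$ in $L^1$, $L^{(d+1)/2}$, $\calY$ respectively. Define $v_j'$ in the same way from $f'$. By \eqref{b3}, it suffices to estimate the nine operators
$$
F_{jl}=v_j^{1/2}F(v_l')^{1/2}.
$$

3) We have
\begin{equation}
\label{b7}
\norm{v_1^{1/2}E}_{\Sch_2}^2\leq Ch^{1-d},\qquad
\norm{v_2^{1/2}E}_{\Sch_{2d+2}}^{2d+2}\leq Ch^{1-d},\qquad
\norm{v_3^{1/2}E}\leq C.
\end{equation}
The first bound is read off from the kernel. The second follows from Proposition~\ref{prop.b1}(ii) by rescaling $x$, because
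$$
\norm{hv_2(h\,\cdot)}_{L^{(d+1)/2}}^{d+1}=h^{1-d}\norm{v_2}_{L^{(d+1)/2}}^{d+1}.
$$
For the third, note that $u\mapsto(Eu)(x_1,\cdot)$ is an isometry for each $x_1$, and that $v_3(x)\leq\eta(x_1)$ with $\norm{\eta}_{L^1(\R)}\leq2\norm{v_3}_\calY$. The same two facts give $\norm{F_{33}}\leq C$.

Put $r_1=2$, $r_2=2d+2$, $r_3=\infty$. For $(j,l)\neq(3,3)$ let $1/r=1/r_j+1/r_l$, so that $1\leq r<\infty$. By \eqref{b7} and H\"older's inequality,
$$
\norm{v_j^{1/2}EE^*(v'_l)^{1/2}}_{\Sch_r}^r\leq Ch^{1-d}.
$$
Proposition~\ref{prop.b1}(iii) now gives $N(s,F_{jl})\leq Cs^{-r}h^{1-d}\leq Cs^{-1}h^{1-d}$ for $s\geq1$.
\end{proof}

\section{A stationary representation for the scattering matrix}
\label{sec.c}

\subsection{The difference of resolvents}
In this section we assume \eqref{a2} and fix a weight $w\in\calX$ such that
\begin{equation}
\label{c1}
w(x)\geq e^{-\abs{x}},\qquad\abs{A}\leq w,\qquad\abs{A}^2+\abs{V}\leq Cw.
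\end{equation}
Such a weight exists by \eqref{a1}. For $h^2b\leq1/2$, put
$$
P=h^2H,\quad\Pi=hD-hA,\quad K=(P+I)^{-1},\quad K_0=(P_0+I)^{-1}.
$$
By \eqref{a2}, uniformly in $h$,
\begin{equation}
\label{c2}
\norm{K^{1/2}}+\norm{\Pi K^{1/2}}+\norm{h\abs{V}^{1/2}K^{1/2}}\leq C.
\end{equation}
Fix $\psi\in C_0^\infty(\R^d)$ with $0\leq\psi\leq1$ and $\psi(p)=1$ for $\abs{p}\leq2$. Let $m_0(p)=\psi(p)/(\abs{p}^2+1)$ and $m_j(p)=p_jm_0(p)$, $j=1,\dots,d$. For $[f]<\infty$ define $\Psi_f:L^2(\R^d)\to L^2(\R^d;\C^{d+1})$ by
$$
\Psi_fu=\bigl(h^{1/2}fm_j(hD)u\bigr)_{j=0}^d,
$$
and set
$$
\Phi_1=\Psi_{\sqrt w},\qquad\Phi_2=I-\psi(hD),\qquad\Phi u=(\Phi_1u,\Phi_2u).
$$
By Lemma~\ref{lem.b2}, $\Phi_1$ is compact and tight. We also need two matrix functions acting in $\C\oplus\C^d$:
$$
J_A=-\frac1w\begin{pmatrix}0&A^\top\\A&0\end{pmatrix},\qquad
J'=\frac1w\begin{pmatrix}\abs{A}^2+V&0\\0&0\end{pmatrix}.
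$$

\begin{lemma}
\label{lem.c1}
There is an operator $B$, independent of $\psi$, such that $\norm{B}\leq Ch^{1/2}$ and
\begin{equation}
\label{c3}
(K_0-K)\psi(hD)=K^{1/2}B\Phi_1.
\end{equation}
Moreover,
\begin{equation}
\label{c4}
K_0-K=\Phi^*J\Phi,\qquad
J=\begin{pmatrix}J_A+hJ'-B^*B&B^*K^{1/2}\\K^{1/2}B&K_0-K\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
1) Let $f\in L^2$ and $u=K_0\psi(hD)f$, so that $\Phi_1f=(hw)^{1/2}(u,hDu)$. The function $u$ is smooth, bounded and belongs to $H^2$. Since $w\in L^1+L^\infty$, cutting off at infinity shows that $u$ lies in the form domain of $P$. For $v\in C_0^\infty$, and hence for all $v$ in the form domain, integration by parts gives
\begin{equation}
\label{c5}
(\Pi u,\Pi v)+h^2(Vu,v)+(u,v)=(\psi(hD)f,v)+\ell[u,v],
\end{equation}
where
$$
\ell[u,v]=-h(\jap{A,hDu},v)-h(Au,\Pi v)+h^2(Vu,v).
$$
For $F=(F_0,F')\in L^2(\R^d;\C\oplus\C^d)$, define
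\begin{equation}
\label{c6}
h^{-1/2}BF=-K^{1/2}\frac{\jap{A,F'}}{\sqrt w}-(\Pi K^{1/2})^*\frac{AF_0}{\sqrt w}
+(h\abs{V}^{1/2}K^{1/2})^*\frac{\abs{V}^{1/2}(\sign V)F_0}{\sqrt w}.
\end{equation}
Then $\norm{B}\leq Ch^{1/2}$ by \eqref{c1} and \eqref{c2}, and $\ell[u,K^{1/2}g]=(B\Phi_1f,g)$ for all $g\in L^2$. Taking $v=Kg$ in \eqref{c5}, we get
\begin{equation}
\label{c7}
((K_0-K)\psi(hD)f,g)=\ell[u,Kg],
\end{equation}
which is \eqref{c3}.

2) Replace $g$ by $\psi(hD)g$ in \eqref{c7}. By \eqref{c3}, $K\psi(hD)g=u'-K^{1/2}B\Phi_1g$ with $u'=K_0\psi(hD)g$. Also $\ell[u,u']=((J_A+hJ')\Phi_1f,\Phi_1g)$. Hence
$$
\psi(hD)(K_0-K)\psi(hD)=\Phi_1^*(J_A+hJ'-B^*B)\Phi_1.
$$
To obtain \eqref{c4}, multiply $K_0-K$ by $I=\psi(hD)+\Phi_2$ on both sides, and use the last identity, \eqref{c3} and its adjoint.
\end{proof}

\begin{lemma}
\label{lem.c2}
The operator $K_0-K$ is compact and negligible. Consequently, $J-\diag(J_A,0)$ is negligible.
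\end{lemma}

\begin{proof}
We show that for each $\varkappa\geq1$ the operator $K_0-K$ is the sum of a compact negligible operator and an operator of norm at most $C/\varkappa$, with $C$ independent of $h$ and $\varkappa$. Let $\psi_\varkappa=\psi(hD/\varkappa)$. By the adjoint of \eqref{c3}, with $\psi(\cdot/\varkappa)$ in place of $\psi$, the operator $\psi_\varkappa(K_0-K)$ is compact and negligible. Also $\norm{(I-\psi_\varkappa)K_0}\leq\varkappa^{-2}$. It remains to consider $(I-\psi_\varkappa)K$.

Let $P_A=\Pi^*\Pi$ be the operator $P$ with $V=0$, and let $G=\exp(-\varkappa^{-2}P_A)$. By \eqref{c2}, $\norm{P_A^{1/2}K}\leq C$. The spectral theorem then gives
$$
\norm{(I-G)K}\leq C/\varkappa,\qquad\norm{\Pi GK}\leq C.
$$
The diamagnetic inequality $\abs{e^{-tP_A}u}\leq e^{-tP_0}\abs{u}$ holds for all $A\in L^2_{\rm loc}$, see \cite{Si}. So $G$ maps $L^2$ to $L^\infty$ with norm at most $C_\varkappa h^{-d/2}$. Write $A=A'+A''$ with $A'\in L^2$ and $A''\in L^\infty$. Then
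$$
\norm{hA'G}_{\Sch_2}^2\leq C_\varkappa h^{2-d}\norm{A'}_{L^2}^2=o(k^{d-1}),
$$
so $hA'G$ is compact and negligible. Finally, let $c(p)=(1-\psi(p/\varkappa))p/\abs{p}^2$. Then $\abs{c}\leq1/\varkappa$, and since $hD=\Pi+hA$,
$$
(I-\psi_\varkappa)GK=\sum_{j=1}^dc_j(hD)\bigl(\Pi_jGK+hA_j''GK+hA_j'GK\bigr).
$$
The first two terms contribute $O(1/\varkappa)$ in norm, and the third is compact and negligible.
\end{proof}

\subsection{The scattering matrix}
For $\Im z>0$ put $R(z)=(P-z)^{-1}$ and
\begin{equation}
\label{c8}
T(z)=\Phi\bigl((z+1)^{-1}-K\bigr)^{-1}\Phi^*=(z+1)\Phi\Phi^*+(z+1)^2\Phi R(z)\Phi^*.
\end{equation}
Define $T_0(z)$ in the same way from $K_0$. By \eqref{c4} and the resolvent identity,
\begin{equation}
\label{c9}
(I+JT_0)^{-1}=I-JT,\qquad(I+T_0J)^{-1}=I-TJ,\qquad T=T_0(I+JT_0)^{-1}.
\end{equation}
The operator $P_0$ is diagonalised by the maps
$$
(\Gamma(\lambda)u)(\omega)=2^{-1/2}\lambda^{(d-2)/4}(2\pi h)^{-d/2}\int e^{-i\sqrt\lambda\jap{\omega,x}/h}u(x)\dd x.
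$$
We set $Z(\lambda)=(\lambda+1)\Gamma(\lambda)\Phi^*$. The next statement is the standard theory of smooth perturbations for the pair $-K_0$, $-K$, together with the invariance principle; see \cite[Chapters~4 and 5]{Ya1}.

\begin{proposition}
\label{prop.c3}
Let $K_0-K=\Phi^*J\Phi$ with bounded $\Phi$ and $J=J^*$. Suppose that $T_0(z)$ and $T(z)$ extend norm continuously from $\Im z>0$ to an open set $\mathcal O\subset(0,\infty)$. Then the local wave operators of the pair $P_0$, $P$ on $\mathcal O$ exist and are complete, and for almost all $\lambda\in\mathcal O$,
\begin{equation}
\label{c10}
S(\sqrt\lambda/h)=I-2\pi i\,Z(\lambda)\bigl(I+JT_0(\lambda+i0)\bigr)^{-1}JZ(\lambda)^*.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm.a1}{\rm(i)}]
Fix $h$. The operator $R_0(z)\Phi_2$ is analytic across $(0,4)$. So, by Lemma~\ref{lem.b3}, $T_0(z)$ is continuous up to $(0,4)$, and all its blocks except the lower right one are compact. The lower right block of $J$ is compact by Lemma~\ref{lem.c2}. Hence $T_0JT_0$ and $(JT_0)^2$ are compact.

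For $\Im z>0$ both operators $I\pm JT_0(z)$ are invertible, because $K_0\mp\Phi^*J\Phi$ are self-adjoint. By the analytic Fredholm theorem with boundary values \cite[Section~1.8]{Ya1}, $I-(JT_0(\lambda+i0))^2$ is invertible on an open set $\mathcal O$ of full measure in $(0,4)$. Then so is $I+JT_0(\lambda+i0)$, and by \eqref{c9} Proposition~\ref{prop.c3} applies.

For $\lambda<4$ we have $\Gamma(\lambda)\Phi_2=0$, so $Z=(Z_1,0)$. Since $\pi\Gamma(\lambda)^*\Gamma(\lambda)=\Im R_0(\lambda+i0)$, Lemma~\ref{lem.b3} gives $\norm{\Gamma(\lambda)\Psi_f^*}\leq C_h[f]$ locally in $\lambda$. Approximating $\sqrt w$ by $C_0^\infty$ functions, we see that $Z(\lambda)$ is compact and continuous. So the r.h.s.\ of \eqref{c10} is continuous on $\mathcal O$ and differs from $I$ by a compact operator.

Letting $h\to0$, we cover almost all positive energies. The negative spectrum of $H$ is discrete, because $K_0-K$ is compact. This proves the claim.
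\end{proof}

From now on $h$ and $\lambda$ are given by \eqref{b5}, and omitted spectral arguments are $\lambda+i0$. Formula \eqref{c10} represents $S(k)$ for almost all large $k$. Since $R_0\Phi_2$ is uniformly bounded, Lemmas~\ref{lem.b2} and \ref{lem.b4} give
\begin{equation}
\label{c11}
\nu(s,T_0)\leq C_w/s,\qquad s\geq C_w.
\end{equation}
Here and below, $C_w$ denotes constants which depend only on $d$, $\psi$ and $\norm{w}_\calX$. As $\pi Z^*Z=\Im T_0$, the family $Z$ is tight.

\section{Proof of Theorem~\ref{thm.a1}}
\label{sec.d}

\subsection{A uniform bound for smooth potentials}
We use the following resolvent estimate, which goes back to D.~Robert \cite{Ro}.

\begin{proposition}[{\cite[Theorems~1.1 and 1.2]{MPS}}]
\label{prop.d1}
Let $A\in C_0^\infty$, $V=0$ and $\abs{\alpha},\abs{\beta}\leq1$. For small $h$, $1\leq\Re z\leq2$ and $0<\Im z\leq1$, and also for the boundary values at $\Im z=0$,
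\begin{equation}
\label{d1}
\norm{\jap{x}^{-1}(hD)^\alpha R(z)(hD)^\beta\jap{x}^{-1}}\leq C_Ah^{-1}.
\end{equation}
\end{proposition}

In \cite{MPS} this is stated, in our scaling, for $\Im z\leq h^2$, and it holds there for $1/2\leq\Re z\leq3$. To cover $\Im z\leq1$, multiply the operator by $(z-1/2)(z-3)$, use the trivial bound $C/\Im z$, and apply the maximum principle in the rectangle $[1/2,3]+i[h^2,1]$.

The point of the next lemma is that its constant does not depend on $A$.

\begin{lemma}
\label{lem.d2}
Let $A\in C_0^\infty$, $\abs{A}\leq w$ and $V=0$. Then $\nu(s,T)\leq C_w/s$ for $s\geq C_w$.
\end{lemma}

\begin{proof}
1) We begin with a bound which does depend on $A$. Let
$$
L=P-P_0=-h\jap{A,hD}-h\jap{hD,A}+h^2\abs{A}^2,\qquad
\Theta u=h^{1/2}\mathbf 1_{\supp A}\,(u,hDu).
$$
As a form, $L$ is $\Theta^*G\Theta$ with $\norm{G}\leq C_A$, and $\norm{\Theta R\Theta^*}\leq C_A$ by \eqref{d1}. Hence
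\begin{equation}
\label{d2}
R=R_0-R_0(L-LRL)R_0=R_0-R_0\Theta^*Q\Theta R_0,\qquad\norm{Q}\leq C_A.
\end{equation}
Lemma~\ref{lem.b4} applies to the matrix entries of $\Psi_fR_0\Psi_{f'}^*$, $\Psi_fR_0\Theta^*$ and $\Theta R_0\Psi_{f'}^*$. By \eqref{b3}, for $[f],[f']\leq1$,
\begin{equation}
\label{d3}
\nu(s,\Psi_fR\Psi_{f'}^*)\leq C_As^{-1/2},\qquad s\geq C_A.
\end{equation}
Further, $\Theta R_0\Phi_2$ and $\Phi_2R_0\Theta^*$ have norm $O(h^{1/2})$. So by \eqref{d2}, the three blocks of $\Phi(R-R_0)\Phi^*$ which contain $\Phi_2$ are negligible. In view of \eqref{c8}, \eqref{c11} and Lemma~\ref{lem.b4}, it suffices to prove that
\begin{equation}
\label{d4}
\nu(s,\Phi_1R\Phi_1^*)\leq C_w/s,\qquad s\geq C_w.
\end{equation}

2) Fix a real $g\in C_0^\infty$. In steps 2--4 we prove that
\begin{equation}
\label{d5}
\nu(4s+1,\Psi_gR\Psi_g^*)\leq\nu(s,\Psi_gR_0\Psi_g^*),\qquad s>0.
\end{equation}
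The constants $C$ in these steps may depend on $A$ and $g$.

First we move off the real axis. Let $\mathcal D=\jap{x,\nabla}$. Then $[\mathcal D,P]=-2P+L'$, where $h^{-1}L'$ is a first order polynomial in $hD$ with uniformly bounded coefficients supported in $\supp A$. For $\Im z>0$ it follows that, on the Schwartz space,
$$
2zR(z)^2=[\mathcal D,R(z)]-2R(z)+R(z)L'R(z).
$$
We have $\norm{\Psi_g\jap{x}}\leq Ch^{1/2}$ and $\norm{\Psi_g\mathcal D\jap{x}}+\norm{\jap{x}\mathcal D\Psi_g^*}\leq Ch^{-1/2}$. So \eqref{d1} gives $\norm{\Psi_gR(z)^2\Psi_g^*}\leq Ch^{-1}$. Integrating in $z$, we get
\begin{equation}
\label{d6}
\norm{\Psi_g\bigl(R(\lambda+i\delta h)-R(\lambda+i0)\bigr)\Psi_g^*}\leq C\delta,\qquad0<\delta<1.
\end{equation}
The same holds for $R_0$. Below $z=\lambda+i\delta h$, so that $R(z)$ and $R_0(z)$ have norms at most $(\delta h)^{-1}$.

3) Next we construct the gauge transformation. We use the eikonal phase, as in \cite{Ya3}:
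$$
\phi(x,p)=\int_{-\infty}^0\jap{A(x+tp),p}\dd t,\qquad\jap{p,\nabla_x\phi}=\jap{A,p},\qquad p\neq0.
$$
Take $\chi\in C_0^\infty(\R^d)$ equal to $1$ near the origin and $\beta\in C_0^\infty(\R^d\setminus\{0\})$ equal to $1$ near the unit sphere, both with values in $[0,1]$. Let $r$ be so large that $\chi(x/r)=1$ on $\supp g$, and put
$$
U=\sigma(x,hD),\qquad\sigma(x,p)=\chi(x/r)\beta(p)e^{i\phi(x,p)}.
$$
We need only the basic calculus of symbols in $C_0^\infty(\R^{2d})$, see \cite[Chapters~4 and 5]{Zw}. Products and adjoints of operators correspond to products and conjugates of symbols up to $O(h)$ in norm, and the norm of an operator is at most the supremum of the modulus of its symbol plus $o(1)$. In particular, $\norm{U}\leq2$ for small $h$. Up to $O(h^2)$, the operator $PU-UP_0$ has the symbol
$$
-2ih\jap{p,\nabla_x\sigma}-2h\jap{A,p}\sigma=-2ihr^{-1}\jap{p,(\nabla\chi)(x/r)}\beta(p)e^{i\phi}.
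$$
Since $R(z)U-UR_0(z)=-R(z)(PU-UP_0)R_0(z)$, we obtain
\begin{equation}
\label{d7}
h\norm{R(z)U-UR_0(z)}\leq Cr^{-1}\delta^{-2}+o(1).
\end{equation}
Here $C$ is independent of $r$ and $\delta$, and $o(1)$ refers to $k\to\infty$ with $r$ and $\delta$ fixed.

4) The entries of $\Psi_gR(z)\Psi_g^*$ are $haR(z)a'$, where $a=gm_j(hD)$ and $a'=m_l(hD)g$. We have
$$
a'=UU^*a'+(I-\beta(hD)^2)a'+O(h).
$$
Since $1-\beta^2$ vanishes near the unit sphere, the identity $R(z)=(I-R(z)L)R_0(z)$ shows that $R(z)(I-\beta(hD)^2)a'=O(1/\delta)$. Hence $haR(z)a'=haR(z)UU^*a'+o(1)$. Now use \eqref{d7} and the bounds $[a,U]=O(h)$, $[U^*,a']=O(h)$, and return to the real axis by \eqref{d6}. With $U$ acting componentwise, this gives
$$
\limsup_{k\to\infty}\norm{\Psi_gR\Psi_g^*-U\Psi_gR_0\Psi_g^*U^*}\leq C\delta+Cr^{-1}\delta^{-2}.
$$
Choose $\delta$ and then $r$ so that the r.h.s.\ is less than $1$. Then \eqref{d5} follows from \eqref{b3}.

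5) For small $\e>0$ write $\sqrt w=g+f$ with real $g\in C_0^\infty$ and $[f]\leq\e$. Then $[g]\leq C_w$ and $\Phi_1=\Psi_g+\Psi_f$. Expand $\Phi_1R\Phi_1^*$ into four terms. By \eqref{d3} and homogeneity, each of the three terms which contain $f$ satisfies $\nu(1,\cdot)\leq C_AC_w\e^{1/2}$. To the fourth term apply \eqref{d5} and Lemma~\ref{lem.b4}. We get
$$
\nu(4s+4,\Phi_1R\Phi_1^*)\leq C_w/s+C_AC_w\e^{1/2},\qquad s\geq C_w.
$$
Letting $\e\to0$, we obtain \eqref{d4}.
\end{proof}

\subsection{Comparison of scattering matrices}
Let $A$, $V$ satisfy \eqref{a1} and \eqref{a2}. Choose real $A_n\in C_0^\infty$ with $\norm{\,\abs{A-A_n}\,}_\calX\leq4^{-n}$, $n\geq1$, and put
$$
w=e^{-\abs{x}}+\abs{A}+\abs{A}^2+\abs{V}+\sum_{n\geq1}2^n\abs{A-A_n}.
$$
Then $w\in\calX$ and
\begin{equation}
\label{d8}
\abs{A-A_n}\leq2^{-n}w.
\end{equation}
Condition \eqref{c1} holds with this $w$ for $(A,V)$ and for every pair $(A_n,0)$. We mark the objects corresponding to $(A_n,0)$ by the index $n$. The operators $\Phi$, $T_0$ and $Z$ are the same for all these pairs.

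\begin{lemma}
\label{lem.d3}
For every $s>0$, we have $\nu(s,S-S_n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We have $\norm{J_{A_n}}\leq1$, and $\norm{J_A-J_{A_n}}\leq2^{-n}$ by \eqref{d8}. So Lemma~\ref{lem.c2} gives
\begin{equation}
\label{d9}
\nu(2,J_n)=0,\qquad\nu(2^{1-n},J-J_n)=0.
\end{equation}
By \eqref{c9},
$$
I+JT_0=\bigl(I+(J-J_n)T_n\bigr)(I+J_nT_0).
$$
In particular, $G_n=(I+(J-J_n)T_n)^{-1}$ exists for almost all large $k$. Next,
$$
(I+JT_0)^{-1}J-(I+J_nT_0)^{-1}J_n=(I+JT_0)^{-1}(J-J_n)(I+T_0J_n)^{-1}.
$$
Substituting these identities into \eqref{c10}, we find
\begin{equation}
\label{d10}
S-S_n=-2\pi i\,Z(I-J_nT_n)\,G_n\,(J-J_n)\,(I-T_nJ_n)Z^*.
\end{equation}
By Lemma~\ref{lem.d2}, \eqref{d9} and the tightness of $Z$, the sequences $T_n$, $Z(I-J_nT_n)$ and $(I-T_nJ_n)Z^*$ are uniformly tight. Given $\e>0$, choose $t$ such that $\nu(t,\cdot)\leq\e$ for all their terms. If $2^{1-n}t\leq1/2$, then $\nu(2,G_n)\leq\e$ by \eqref{b4} and \eqref{d9}. Now \eqref{d10} and \eqref{b3} give
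$$
\nu(4\pi t^22^{1-n},S-S_n)\leq3\e.
$$
Thus $\nu(s,S-S_n)\leq3\e$ for all large $n$.
\end{proof}

For $z_0\in\T$, let $\iota_r$ be the closed arc $\{z\in\T:\abs{z-z_0}\leq r\}$. For a unitary operator $S$, let $\#(\iota,S)$ be the dimension of its spectral subspace corresponding to $\iota$.

\begin{lemma}
\label{lem.d4}
For unitary $S$, $S'$ and $r,s>0$,
$$
\#(\iota_r,S)\leq\#(\iota_{r+s},S')+N(s,S-S').
$$
\end{lemma}

\begin{proof}
Let $\norm{S-S'-F}\leq s$. If $u$ lies in the spectral subspace of $S$ for $\iota_r$ and $Fu=0$, then $\norm{(S'-z_0)u}\leq(r+s)\norm{u}$. No non-zero vector in the spectral subspace of $S'$ for $\T\setminus\iota_{r+s}$ satisfies this inequality. So the space of such $u$ has dimension at most $\#(\iota_{r+s},S')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.a1}(ii)}
\label{sec.d3}
For $\iota\subset\T\setminus\{1\}$ put $\mu(\iota)=(2\pi)^{1-d}\meas\{e^{iM}\in\iota\}$, and define $\mu_n$ in the same way from $M_n$. By \eqref{d8}, $\abs{M-M_n}\leq2^{-n}\mathcal Rw$. So by \eqref{b2} and Lemma~\ref{lem.d3}, for each $s>0$,
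$$
\e_n(s):=\meas\{\abs{M-M_n}>s\}+\nu(s,S-S_n)\to0,\qquad n\to\infty.
$$
Since $M_n$ has compact support, it follows that $\meas\{\abs{M}>s\}<\infty$ for all $s>0$. Thus $\mu$ is finite on compact subsets of $\T\setminus\{1\}$.

Let $1\notin\iota_r$ and let $s$ be small. By \cite[Theorem~1.1]{BP2}, formula \eqref{a4} holds for $S_n$. Therefore
$$
\limsup_{k\to\infty}k^{1-d}\#(\iota_{r+s},S_n)\leq\mu_n(\iota_{r+s}),\qquad
\liminf_{k\to\infty}k^{1-d}\#(\iota_{r-s},S_n)\geq\mu_n(\iota_{r-2s}).
$$
Combining this with Lemma~\ref{lem.d4} and the bound $\abs{e^{iM}-e^{iM_n}}\leq\abs{M-M_n}$, we get
\begin{align*}
\limsup_{k\to\infty}k^{1-d}\#(\iota_r,S)&\leq\mu(\iota_{r+2s})+\e_n(s),\\
\liminf_{k\to\infty}k^{1-d}\#(\iota_r,S)&\geq\mu(\iota_{r-3s})-\e_n(s).
\end{align*}
Let $n\to\infty$ and then $s\to0$. We find that $k^{1-d}\#(\iota,S)\to\mu(\iota)$ for every closed arc $\iota\not\ni1$ whose endpoints are not atoms of $\mu$. Approximating $\varphi$ uniformly by step functions, we obtain \eqref{a4} with a null set of $k$ omitted. Finally, $\varphi(S(k))$ is norm continuous and has locally bounded rank on the open set $\calK$. So its trace is continuous there, and no point of $\calK$ has to be omitted.
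\qed

\section{Proofs of Theorems~\ref{thm.a2} and \ref{thm.a3}}
\label{sec.e}

\subsection{Proof of Theorem~\ref{thm.a2}(i), (ii)}
We construct singularities which act as an impenetrable wall.

1) Let $Q_0=(0,1)^d$, and let $a\in C_0^\infty(Q_0;\R^d)$ be non-zero and divergence free. We claim that for small $\tau>0$,
\begin{equation}
\label{e1}
\norm{(i\nabla+\tau a)u}_{L^2(Q_0)}\geq c\tau\norm{u}_{L^2(Q_0)},\qquad u\in H^1(Q_0).
\end{equation}
We may assume that $\norm{u}=1$ and that the l.h.s.\ is at most $\tau$. Then $\norm{\nabla u}=O(\tau)$. By Poincar\'e's inequality, $u$ is within $O(\tau)$ in $L^2$ of a constant of modulus one. Since $a$ is divergence free,
$$
\abs{((i\nabla+\tau a)u,a)}=\tau\Bigl|\int\abs{a}^2u\,\dd x\Bigr|\geq\tau\norm{a}^2/2,
$$
and \eqref{e1} follows. After multiplying $a$ by a small constant, we have \eqref{e1} for $0<\tau\leq1$.

2) Let $\Omega$ be the open unit ball and $\delta(x)=1-\abs{x}$. Take a Whitney decomposition of $\Omega$ into cubes $x^{(j)}+l_jQ_0$, where $l_j\leq1$ is comparable with $\delta$ on the $j$th cube. Put
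\begin{equation}
\label{e2}
A(x)=\sum_jl_j^{-1/2}a\bigl((x-x^{(j)})/l_j\bigr).
\end{equation}
Then $\abs{A}\leq C\delta^{-1/2}\mathbf 1_\Omega$, so $A\in L^{2,\infty}\cap L^1$. Let $0<t\leq1$. The maximal form domain for $tA$ consists of all $u\in L^2$ with $Au\in L^1_{\rm loc}$ and $(i\nabla+tA)u\in L^2$. Rescaling \eqref{e1} with $\tau=tl_j^{1/2}$ and summing over the cubes, we get for such $u$
$$
\norm{(i\nabla+tA)u}^2\geq ct^2\int_\Omega\delta^{-1}\abs{u}^2\dd x.
$$
Hence $Au\in L^2$, $u\in H^1(\R^d)$, and the trace of $u$ on $\partial\Omega$ vanishes. Conversely, by Hardy's inequality every $u\in H^1(\R^d)$ with zero trace belongs to the form domain, and the form norm is equivalent to the $H^1$ norm.

Thus $(i\nabla+tA)^2$ is the orthogonal sum of an operator in $L^2(\Omega)$ with compact resolvent and the Dirichlet Laplacian outside $\Omega$. Its scattering matrix is that of the hard ball. In particular, the conclusion of Theorem~\ref{thm.a1}(i) holds, and \emph{$S(k)$ does not depend on $t$}.

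3) The Fourier transform of $M(\omega,\cdot)$ at $p\in\Lambda_\omega$ is a constant multiple of $\jap{\widehat A(p),\omega}$. As $A\neq0$ and $\jap{\widehat A(p),p}=0$, the function $M$ is non-zero on a set of positive measure. So for some $t\in(0,1]$ and some admissible $\varphi\geq0$, the r.h.s.\ of \eqref{a4} for $tA$ is positive. For the same $\varphi$ it tends to zero as $t\to0$, by dominated convergence, since the lines meeting $\Omega$ have finite measure. Therefore \eqref{a4} fails for some $t$. This proves (i).

For (ii), take $V=\delta^{-1}\mathbf 1_\Omega$ and keep only one term in \eqref{e2}. The form domain for $(tA,V)$ is the same as in step 2, and the rest of the argument is unchanged.
\qed

\subsection{Proof of Theorem~\ref{thm.a2}(iii)}
We add up translates of Knapp's example. Take a real $a\in C_0^\infty(\R^d)$ with $\int a(t,0)\dd t=3/2$. For $r\geq1$ put
$$
A^{(r)}(x)=r^{-1}a(x_1/r,x'/\sqrt r)\,e_1.
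$$
The circulation of $A^{(r)}$ along the line $x'=y+x_1v$, oriented by increasing $x_1$, is
$$
\int a(t,y/\sqrt r+t\sqrt r\,v)\dd t.
$$
It lies in $[1,2]$ if $\abs{y}\leq c\sqrt r$ and $\abs{v}\leq c/\sqrt r$. In these coordinates $\dd\xi\,\dd\omega=\jap{v}^{-d-1}\dd y\,\dd v$. So such lines have measure at least some $c'>0$ independent of $r$.

The measure of the set of lines meeting two bounded sets tends to zero when one of the sets is translated to infinity. We can therefore translate the fields $A^{(2^j)}$, $j\geq1$, so that their supports are disjoint and go to infinity, and the lines which meet both the $j$th support and an earlier one have measure at most $2^{-j}$. Let $A$ be the sum of these translates. It is smooth and bounded. The set $\{\abs{A}>s\}$ has volume at most
$$
C\sum_{2^j\leq C/s}2^{j(d+1)/2}\leq Cs^{-(d+1)/2},
$$
so $A\in L^{(d+1)/2,\infty}$. By the Borel--Cantelli lemma, almost every line meets only finitely many supports, so $M$ is finite almost everywhere. The lines meeting more than one support have measure at most $1$. Hence $\meas\{1\leq M\leq2\}=\infty$, and any admissible $\varphi\geq0$ with $\varphi(e^{i\theta})=1$ for $1\leq\theta\leq2$ will do.
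\qed

\subsection{Proof of Theorem~\ref{thm.a3}}
Choose real $V_n\in C_0^\infty$ with $\norm{V-V_n}_\calX\leq4^{-n}$ and put
$$
w=e^{-\abs{x}}+\abs{V}+\sum_{n\geq1}2^n\abs{V-V_n}.
$$
The index $n$ now refers to the pair $(0,V_n)$. Where $\abs{V}>2\norm{V_n}_{L^\infty}$, we have $\abs{V}\leq2\abs{V-V_n}\leq2^{1-n}w$. Hence $V^2/w\leq2^{1-n}\abs{V}+2\norm{V_n}_{L^\infty}$ everywhere. By \eqref{c6} and \eqref{c2},
$$
h^{-1}\norm{B}^2=\norm{hVw^{-1/2}K^{1/2}}^2\leq C2^{-n}+Ch^2\norm{V_n}_{L^\infty}.
$$
As $n$ is arbitrary, $\norm{B}=o(h^{1/2})$. So the first row and the first column of $J$ have norm $o(h^{1/2})$, and its upper left block is $hJ'+o(h)$.

By Lemma~\ref{lem.c2}, $J$ is negligible. Hence $T$ is tight, by \eqref{c9}, \eqref{c11} and \eqref{b4}. We have $S-I=-2\pi iZ(J-JTJ)Z^*$ with $Z=(Z_1,0)$, and $kh\to1$. Therefore
$$
k(S-I)+2\pi i\,Z_1J'Z_1^*
$$
is negligible. The same holds for $V_n$, because $V_n^2/w$ is bounded. Since $\norm{J'-J'_n}\leq2^{-n}$ and $Z_1$ is tight,
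$$
\nu(s,k(S-S_n))\to0,\qquad n\to\infty,
$$
for every $s>0$. Also $\meas\{\abs{X-X_n}>s\}\to0$ by \eqref{b2}.

Now apply Lemma~\ref{lem.d4} with $z_0=e^{it/k}$, $t\neq0$, and with $r/k$, $s/k$ in place of $r$, $s$. The arc $\iota_{r/k}$ consists of the points $e^{i\theta}$ with $\abs{k\theta-t}\leq2k\arcsin(r/2k)$, and this bound tends to $r$. The proof is completed as in Section~\ref{sec.d3}, with intervals $[t-r,t+r]\not\ni0$ in place of arcs and with \cite[Theorem~1.1]{BP1} in place of \cite[Theorem~1.1]{BP2}.
\qed

\end{document}
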